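\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\pw}{\partial\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hs}{\hat{\sigma}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Contraction Proof of the Stability of Transonic Flows
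Past Wedges for the Full Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Chen, Chen, and Feldman on steady
transonic shocks attached to a curved wedge, for the two-dimensional full Euler
equations. Existence, uniqueness, and the asymptotic behavior are obtained in
the original weighted H\"older norms. The pressure and the flow slope are
combined into one complex function, which solves a small perturbation of a
Riemann--Hilbert problem in a sector. The unperturbed problem is solved by the
Cauchy transform, and the nonlinear problem by a contraction in a weighted
Sobolev space. One argument covers both weak and strong shocks, and it gives an
explicit range for the regularity and decay exponents.

\medskip\noindent
\emph{2010 Mathematics Subject Classification:} 35R35, 35M12, 76H05, 76L05,
35B40, 35Q31.

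\noindent
\emph{Keywords:} Transonic shock, wedge, full Euler equations, free boundary,
Cauchy transform, stability, decay rate.
\end{abstract}

\section{Introduction}

This paper concerns the steady flow produced when a supersonic stream of
polytropic gas meets a slightly curved wedge and becomes subsonic across a shock
attached to the vertex. For a uniform stream and a straight wedge whose angle is
below the detachment angle, the jump conditions admit a weak shock and a strong
shock. The strong shock is always transonic, and the weak one is transonic near
detachment. Which of them survives a perturbation is a classical question; see
Courant--Friedrichs \cite[\S123]{CoF} and the survey \cite{CFe}.

For potential flow, the stability of transonic shocks was studied by
S.~Chen--Fang \cite{SCF} in two dimensions and in \cite{CCX,GCF} in higher
dimensions. For the Euler equations, Fang \cite{Fang} treated both shocks in
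weighted Sobolev spaces, assuming a uniform Bernoulli constant. H\"older
estimates were obtained by Yin--Zhou \cite{YZ} for strong shocks at sharp
wedges, and by G.-Q.~Chen, J.~Chen, and Feldman \cite{CCF16} for weak transonic
shocks. The last three authors then proved in \cite{CCF17} that every weak or
strong transonic shock is stable under perturbations of both the upstream flow
and the wedge, with decay rates. Neighboring problems for potential flow, namely
sonic shocks and detached shocks, are studied in the recent papers
\cite{Lai,Elling}.

The proof in \cite{CCF17} passes to a second-order equation for the flow slope
with an oblique derivative condition. This equation has variable coefficients,
and it is solved on truncated domains with a series of barrier functions. The
pressure is recovered by an integration, which needs a further decay estimate.
Existence comes from the Schauder fixed point theorem. Uniqueness, and then the
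strong shock, need new barriers.

Our purpose is to prove the same theorem without these steps. We keep the
equations at first order. In Lagrangian coordinates adapted to the shock, the
pressure and the slope form a complex function $F$ on a fixed sector. It
satisfies a perturbed Cauchy--Riemann equation, with one real condition on each
side. The coefficient of the perturbation is small in $L^\infty$. It need not be
small in a scale-invariant H\"older norm, because the entropy created near the
vertex travels along the wedge in a layer that does not widen. An $L^4$ estimate
for $\nabla F$ is insensitive to this layer, and it still controls $F$
pointwise. We therefore invert only the constant-coefficient problem, by an
explicit formula, and iterate in a weighted $W^{1,4}$ space. The iteration is a
contraction, which gives both existence and uniqueness. Local Schauder estimates
show that the iterates stay bounded in the H\"older norms of \cite{CCF17}. Weak
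and strong shocks differ only in whether a certain angle $\phi$ is acute or
obtuse.

The results that we quote are the oblique shock relations, the
Calder\'on--Zygmund inequality for the Cauchy transform, and the local Schauder
estimates for the Laplacian with Dirichlet data. We use no lemma from
\cite{CCF17} and no general theory of corner domains.

The individual ideas have a history. The Lagrangian reduction to the slope and
the pressure is that of \cite{SChen,Fang,CCF17}. Weighted Sobolev spaces were
used for this problem in \cite{Fang}. For potential flow, \cite{GCF} runs a
contraction with weights lying between consecutive corner exponents, in the
manner of Kondrat'ev \cite{Kon}. Treating bounded coefficients as a perturbation
in $L^q$, $q>2$, is Bojarski's method for the Beltrami equation \cite{Boj}.
Removing a jump in a Riemann--Hilbert condition by a power of $z$ is classical
\cite{Mus}. We handle weighted H\"older norms in the style of
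Gilbarg--H\"ormander \cite{GH}, and contracting in a low norm while bounding a
high norm is a standard device \cite{Maj}. Our contribution is to combine these
tools so that they give the whole theorem of \cite{CCF17}.

In \S\ref{s:setup}, we state the problem and the main theorem. In
\S\ref{s:lag}, we reduce the problem to one complex equation. The two linear
estimates are proved in \S\ref{s:lin}. Existence is proved in \S\ref{s:iter},
uniqueness in \S\ref{s:uniq}, and the asymptotic behavior in \S\ref{s:asym}.

\section{Mathematical Setup and the Main Theorem}\label{s:setup}

Let $\gamma>1$. The state $U=(\uu,p,\rho)$, with $\uu=(u_1,u_2)$, obeys
\begin{equation}\label{euler}
\nabla\cdot(\rho\uu)=0,\qquad
\nabla\cdot(\rho\uu\otimes\uu)+\nabla p=0,\qquad
\nabla\cdot(\rho\uu B)=0,
\end{equation}
where $B=\frac12|\uu|^2+\frac{\gamma p}{(\gamma-1)\rho}$. The Mach number is
$M=|\uu|/c$, where $c^2=\gamma p/\rho$. If \eqref{euler} is written as
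$\partial_{x_1}\mathbf f_1(U)+\partial_{x_2}\mathbf f_2(U)=0$, the
Rankine--Hugoniot conditions on a curve $x_1=\sigma(x_2)$ are
$[\mathbf f_1]=\sigma'[\mathbf f_2]$. We put
\[
w=u_2/u_1,\qquad U_1=(u_1,\rho),\qquad U_2=(w,p).
\]

The background is a constant supersonic state $U_0^-$ and a constant subsonic
state $U_0^+=(u_{10}^+,0,p_0^+,\rho_0^+)$, with $p_0^+>p_0^-$, separated by a
shock $x_1=k_0x_2$, $k_0>0$. The unperturbed wedge is the positive $x_1$--axis.
On the shock polar of $U_0^-$, in order of increasing pressure, lie the sonic
point $S$, the point $T$ of maximal deflection, and the normal shock $H$. The
state $U_0^+$ belongs either to the open arc $TS$ (weak transonic shock) or to
the open arc $TH$ (strong transonic shock).

\begin{problem}
Let $U^-$ be a supersonic flow in $\Omega^-=\{0<x_1<\frac43k_0x_2\}$, and let
$\pw=\{x_2=b(x_1),\,x_1\ge0\}$ with $b(0)=0$. Find a front
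$\{x_1=\sigma(x_2),\,x_2\ge0\}$ with $\sigma(0)=0$, and a subsonic solution $U$
of \eqref{euler} in the region $\Omega^\sigma$ between the front and $\pw$, such
that $w=b'$ on $\pw$ and $(U^-,U)$ satisfies the Rankine--Hugoniot conditions on
the front.
\end{problem}

This is \textbf{Problem WT} if $U_0^+\in TS$, and \textbf{Problem ST} if
$U_0^+\in TH$.

We recall the norms of \cite{CCF17}. For points $\xx,\xx'$ of a domain $\Sigma$,
let $r$ be the smaller of their distances to the origin $\OO$, and $d$ the
smaller of their distances to $\pw$. With $j_+=\max(j,0)$, set
\[
\mathsf w_j(\xx,\xx')=\min(r,1)^{(\gamma_1+\min(j,-\gamma_2))_+}
\min(d,1)^{(j+\gamma_2)_+}(1+r)^{\tau}(1+d)^{l+j},
\]
\[
\|f\|^{(\gamma_1;\OO)(\gamma_2;\pw)}_{k,\alpha;(\tau,l);\Sigma}
=\sum_{j=0}^k\sup_{\xx}\mathsf w_j(\xx,\xx)|D^jf(\xx)|
+\sup_{\xx\ne\xx'}\mathsf w_{k+\alpha}(\xx,\xx')
\frac{|D^kf(\xx)-D^kf(\xx')|}{|\xx-\xx'|^\alpha}.
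\]
If $(\gamma_1;\OO)$ is omitted, so is the first factor of $\mathsf w_j$. If there
is no superscript, the first two factors are omitted. On the half-line, the norm
$\|f\|^{(\gamma_2;0)}_{k,\alpha;(l);\R^+}$ has the weights
$\min(r,1)^{(j+\gamma_2)_+}(1+r)^{l+j}$.

To treat the two problems together, let
\[
m=\begin{cases}0&\text{for Problem WT},\\ 1&\text{for Problem ST},\end{cases}
\qquad a=m+\alpha,\qquad \kappa=1-m+\beta .
\]
Thus $a$ is the regularity at the vertex and $\kappa$ is the decay rate.

\begin{theorem}[Main Theorem]\label{t:main}
There are $\alpha,\beta\in(0,1)$ and $C_0,\ve>0$, depending only on the
background, with the following property. If
\[
\cE:=\|U^--U_0^-\|_{2,\alpha;(\kappa,0);\Omega^-}
+\|b'\|^{(-a;0)}_{1+m,\alpha;(\kappa);\R^+}\le\ve,
\]
then the Problem has a solution $(U,\sigma)$ with
\begin{equation}\label{main}
\begin{split}
&\|U_1-U_{10}^+\|^{(-a;\pw)}_{2,\alpha;(0,\kappa);\Omega^\sigma}
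+\|U_2-U_{20}^+\|^{(-a;\OO)(-1-a;\pw)}_{2,\alpha;(\kappa,0);\Omega^\sigma}\\
&\qquad+\|\sigma'-k_0\|^{(-a;0)}_{2,\alpha;(\kappa);\R^+}\le C_0\cE ,
\end{split}
\end{equation}
where $U_{10}^+,U_{20}^+$ are the background values of $U_1,U_2$. It is the only
solution for which the left side of \eqref{main} is at most $C_0\ve$.
\end{theorem}

\begin{remark}
The cases $m=0$ and $m=1$ are parts (i) and (ii) of
\cite[Theorem 2.1]{CCF17}. For $m=1$, the factor $\min(d,1)$ does not occur in
the norm of $U_2$, which is then the norm written there with the superscript
$(-1-\alpha;\OO)$. Our proof works for every pair $\alpha,\beta\in(0,1)$ that
satisfies \eqref{exponents} below.
\end{remark}

From now on, $C$ denotes constants that depend only on the background,
$\alpha$, and $\beta$, and $\simeq$ means comparability up to such constants.

\section{The Problem in Lagrangian Coordinates}\label{s:lag}

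\subsection{The shock polar}

Consider an upstream state with Mach number $M>1$, and write the downstream
pressure as $p=(1+P)p^-$. Let $\gamma_*=\frac{2\gamma}{\gamma+1}$ and
$P_H=\gamma_*(M^2-1)$. Measure the shock angle $\theta_{\rm s}\in(0,\frac\pi2)$
and the deflection angle $\theta$ from the upstream velocity. For $0<P<P_H$, the
Rankine--Hugoniot conditions are equivalent to the oblique shock relations
\cite{NACA,CoF}:
\[
\cot^2\theta_{\rm s}=\frac{P_H-P}{P+\gamma_*},\qquad
\tan\theta=\frac{P\cot\theta_{\rm s}}{\gamma M^2-P},\qquad
\frac{\rho}{\rho^-}=\frac{2\gamma+(\gamma+1)P}{2\gamma+(\gamma-1)P},\qquad
B=B^-.
\]
Near the background, they say precisely that
\begin{equation}\label{polar}
\text{$w$, $B$, $p/\rho^\gamma$, and $\sigma'$ are given smooth functions of
$(p,U^-)$.}
\end{equation}
Logarithmic differentiation shows that $d\theta/dP$ has the sign of
\[
(\gamma+1)(P_H-P)(P+\gamma_*)-P(\gamma M^2-P).
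\]
This quadratic is positive at $P=0$ and negative at $P=P_H$. It therefore has
exactly one zero in between, which is the point $T$. Hence the derivative
$dw/dp$ along the polar, taken at the background, is positive for Problem WT and
negative for Problem ST.

With $M_0^+<1$ the Mach number of $U_0^+$, define
\[
k_1=\frac{k_0}{\rho_0^+u_{10}^+},\qquad
\nu=\frac{\sqrt{1-(M_0^+)^2}}{\rho_0^+u_{10}^+},\qquad
\lambda=k_1+i\nu,\qquad \vartheta=\arg\lambda\in(0,\tfrac\pi2),
\]
and define $\phi\in(0,\pi)$ by $\tan\phi=\frac{u_{10}^+}{\nu}\frac{dw}{dp}$. Then
$\phi<\frac\pi2$ if $m=0$, and $\phi>\frac\pi2$ if $m=1$. In both cases
$m\vartheta<\phi$ and $(1-m)\vartheta<\pi-\phi$. We can therefore fix
$\alpha,\beta\in(0,1)$ such that
\begin{equation}\label{exponents}
\frac{\phi-\pi}{\vartheta}<-\kappa<0<a<\frac{\phi}{\vartheta}.
\end{equation}

\subsection{Reduction to one complex equation}

For a solution near the background, let $\psi$ be the stream function:
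$d\psi=\rho u_1\,dx_2-\rho u_2\,dx_1$, with $\psi=0$ on $\pw$. The Lagrangian
coordinates are $\yy=(x_1,\psi)$. Since $\psi$ increases along the front, we may
parametrize the front as $\xx=X(t)$ with $t=\psi$. We use the variables
\[
s=y_1-X_1(y_2),\qquad t=y_2,\qquad (s,t)\in Q:=(0,\infty)^2,
\]
in which the wedge is $\{t=0\}$ and the shock is $\{s=0\}$. The unknowns are
\[
F=\frac{\nu}{u_{10}^+}(p-p_0^+)+iw,\qquad \xi=X'-X_0',\qquad
\text{where } X_0'=\frac{(k_0,1)}{\rho_0^+u_{10}^+}.
\]
They determine the three functions of one variable
\begin{equation}\label{XV}
F_0(t)=F(0,t),\qquad X(t)=tX_0'+\int_0^t\xi,\qquad V(t)=U^-(X(t))-U_0^-.
\end{equation}
Let $L=\partial_t-\lambda\partial_s$. We shall obtain the system
\begin{equation}\label{system}
\left\{
\begin{aligned}
&LF=N(F,F_0,V)F_s&&\text{in }Q,\\
&\Im F=b'(s)&&\text{on }\{t=0\},\\
&\Im(e^{-i\phi}F)=\cH(F,V),\quad \xi=\Xi(F,V)&&\text{on }\{s=0\}.
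\end{aligned}\right.
\end{equation}

\begin{lemma}\label{l:red}
There are smooth functions $\cU,N,\cH,\Xi$, defined near the origin and
determined by the background, such that $N$ takes values in the real-linear maps
of $\C$,
\begin{equation}\label{vanish}
\cU(0)=U_0^+,\qquad N(0)=0,\qquad \Xi(0)=0,\qquad \cH(0)=0,\qquad D_F\cH(0)=0,
\end{equation}
and the following statements hold when $\cE$ is small.
\begin{enumerate}
\item[\rm(i)] Let $(U,\sigma)$ solve the Problem, with
$U\in C^1(\Omega^\sigma)\cap C(\overline{\Omega^\sigma})$, $\sigma\in C^1$, and
$U-U_0^+$ and $\sigma'-k_0$ uniformly small. Then $(F,\xi)$ solves
\eqref{system}, and $U=\cU(F,F_0,V)$.
\item[\rm(ii)] Let $(F,\xi)$ be a uniformly small solution of \eqref{system},
continuous up to the boundary, with $F\in C^1(\{s\ge0,t>0\})$. Then
$U=\cU(F,F_0,V)$ and the curve $X$ solve the Problem, in the variables $\xx$
given by \eqref{map}.
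\end{enumerate}
In both cases, the map
\begin{equation}\label{map}
\xx(s,t)=\Big(X_1(t)+s,\ X_2(t)+\int_0^sw(s',t)\,ds'\Big)
\end{equation}
is bi-Lipschitz from $Q$ onto $\Omega^\sigma$, and
\begin{equation}\label{jac}
\frac{\partial\xx}{\partial(s,t)}=
\begin{pmatrix}1&X_1'\\ w&\frac1{\rho u_1}+X_1'w\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
(i) On each vertical segment from the wedge to the front, $\psi$ increases. So
$\xx\mapsto(s,t)$ is a bijection onto $Q$. The identity
$dx_2=w\,dy_1+(\rho u_1)^{-1}dy_2$ gives \eqref{map} and \eqref{jac}. The matrix
\eqref{jac} is close to a constant invertible matrix and $Q$ is convex, so the
map is bi-Lipschitz.

We have $\uu\cdot\nabla=u_1\partial_{y_1}$ and
$\partial_{x_2}=\rho u_1\partial_{y_2}$. Conservation of mass says that the form
$dx_2$ above is closed. The vertical momentum equation becomes
$p_{y_2}=-(u_2)_{y_1}$. The energy equation and the momentum equation along
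$\uu$ say that $B$ and $A:=p/\rho^\gamma$ do not depend on $y_1$. Since
$\partial_s=\partial_{y_1}$ and
$\partial_t=\partial_{y_2}+X_1'\partial_{y_1}$, system \eqref{euler} is
equivalent to
\begin{equation}\label{lag}
B_s=A_s=0,\qquad
w_t=\Big(\frac1{\rho u_1}+X_1'w\Big)_s,\qquad
p_t=(-u_2+X_1'p)_s .
\end{equation}

By \eqref{polar}, $B(t)$ and $A(t)$ are smooth functions of $(F_0(t),V(t))$. So
is $X'(t)$, the tangent vector to the front normalized by
\begin{equation}\label{flux}
\rho u_1X_2'-\rho u_2X_1'=1\qquad\text{on }\{s=0\}.
\end{equation}
This defines $\Xi$. The function $\cU$ is defined by
\[
\rho=(p/A)^{1/\gamma},\qquad
u_1^2(1+w^2)=2B-\frac{2\gamma p}{(\gamma-1)\rho},\qquad u_2=wu_1 .
\]
Since $B,A,X_1'$ do not depend on $s$, the last two equations in \eqref{lag} give
$F_t$ as a smooth matrix function of $(F,F_0,V)$ applied to $F_s$. At the
background, with $B$ and $A$ fixed, $d\rho=dp/c^2$ and $du_1=-dp/(\rho u_1)$, so
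that
\[
d\Big(\frac1{\rho u_1}\Big)=\frac{\nu^2}{u_{10}^+}\,dp,\qquad
du_2=u_{10}^+\,dw,\qquad X_1'=k_1 .
\]
There the matrix is multiplication by $k_1+i\nu=\lambda$. This defines $N$, with
$N(0)=0$.

The remaining relation in \eqref{polar} has the form $\Im F=\Phi(\Re F,V)$, where
$\Phi(0)=0$ and $\partial_1\Phi(0)=\tan\phi$. Since $\cos\phi\ne0$, it is
equivalent to the shock condition in \eqref{system} with
$\cH=\cos\phi\,\Phi(\Re F,V)-\sin\phi\,\Re F$.

(ii) By the definition of the four functions, \eqref{polar}, \eqref{lag}, and
\eqref{flux} hold. Define $\xx$ by \eqref{map}. Integrating the equation for
$w_t$ in $s$ and using \eqref{flux}, we obtain \eqref{jac}. Thus the map is
bi-Lipschitz and $t$ is a stream function. It sends $\{t=0\}$ to $\pw$, because
$w=b'$ there, and $\{s=0\}$ to the front. Its image is $\Omega^\sigma$, since
$x_2$ increases with $t$ for fixed $x_1$. Finally, \eqref{lag} gives
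\eqref{euler} as in (i), and $U$ is subsonic because it is close to $U_0^+$.
\end{proof}

The behavior along streamlines is best stated in the $\yy$--coordinates. Let
$\hs=X_1$ and $\mathbb D^{\hs}=\{y_2>0,\,y_1>\hs(y_2)\}$, and let
$\mathcal L_1=\{y_1>0,\,y_2=0\}$ take the place of $\pw$ in the norms.

\begin{theorem}\label{t:lag}
For the solution in Theorem \ref{t:main}, there is a function $U_1^\infty(y_2)$
such that
\begin{align*}
&\|U_1-U_1^\infty\|^{(-a;\mathcal L_1)}_{2,\alpha;(\kappa,0);\mathbb D^{\hs}}
+\|U_2-U_{20}^+\|^{(-a;\OO)(-1-a;\mathcal L_1)}_{2,\alpha;(\kappa,0);\mathbb D^{\hs}}\\
&\qquad+\|\hs'-k_1\|^{(-a;0)}_{2,\alpha;(\kappa);\R^+}
+\|U_1^\infty-U_{10}^+\|^{(-a;0)}_{2,\alpha;(\kappa);\R^+}\le C_0\cE .
\end{align*}
\end{theorem}

\section{Key Elliptic Estimates}\label{s:lin}

Put $z=s+\lambda t$ and $r=s+t\simeq|z|$. Then $Q$ is the sector
$\{0<\arg z<\vartheta\}$, and $L=-2i\nu\,\partial_{\bar z}$. The only linear
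problem that we solve is
\begin{equation}\label{linear}
LF=f\ \text{ in }Q,\qquad \Im F=g\ \text{ on }\{t=0\},\qquad
\Im(e^{-i\phi}F)=h\ \text{ on }\{s=0\}.
\end{equation}
The powers $z^{(\phi-\pi)/\vartheta}$ and $z^{\phi/\vartheta}$ solve the
homogeneous problem, which explains \eqref{exponents}.

\subsection{$W^{1,4}$--estimates}

Let $\mathcal A=Q\cap\{1<|z|<2\}$. For a weight $\mu(R)>0$, define the spaces
$E(\mu)$ and $Y(\mu)$ by the norms
\[
\|F\|_{E(\mu)}=\sup_{R>0}\frac{\|F(R\,\cdot)\|_{W^{1,4}(\mathcal A)}}{\mu(R)},
\qquad
\|f\|_{Y(\mu)}=\sup_{R>0}\frac{R\,\|f(R\,\cdot)\|_{L^4(\mathcal A)}}{\mu(R)} .
\]
Call $\mu$ \emph{admissible} if $\mu(R)=R^{c_0}(1+R)^{c_\infty-c_0}$ with
$c_0,c_\infty\in(\frac{\phi-\pi}{\vartheta},\frac\phi\vartheta)$. Write
$\hat R=R/(1+R)$. By \eqref{exponents}, the weights
\[
\mu_0=(1+R)^{-\kappa},\qquad \mu_1=\hat R^{a}(1+R)^{-\kappa},\qquad
\mu_2=(1+R)^{1-\kappa}
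\]
are admissible, and $E(\mu_1)\subset E(\mu_0)\subset E(\mu_2)$. Since
$W^{1,4}(\mathcal A)$ is an algebra embedded in $C(\overline{\mathcal A})$,
\begin{equation}\label{alg}
|F|\le C\mu(r)\|F\|_{E(\mu)},\qquad
\|FG\|_{E(\mu)}\le C\|F\|_{E(1)}\|G\|_{E(\mu)}.
\end{equation}
Boundary data $g(s)$ and $h(t)$ are extended to $Q$ as $g(r)$ and $h(r)$. The
extension lies in $E(\mu)$ if $|g|+r|g'|\le C\mu(r)$.

\begin{lemma}\label{l:sob}
Let $\mu$ be admissible, let $f\in Y(\mu)$, and let $g,h\in E(\mu)$ be real. Then
\eqref{linear} has exactly one solution $F=\cR(f,g,h)$ in $E(\mu)$, and
\[
\|F\|_{E(\mu)}\le C_\mu\big(\|f\|_{Y(\mu)}+\|g\|_{E(\mu)}+\|h\|_{E(\mu)}\big).
\]
\end{lemma}

\begin{proof}
Subtracting $(g\cos\phi-h)/\sin\phi+ig$ from $F$, we may assume $g=h=0$ and
$\|f\|_{Y(\mu)}\le1$. Put
\[
\zeta=z^{\pi/\vartheta},\qquad G(\zeta)=z^{-\phi/\vartheta}F(z).
\]
The sector becomes the upper half-plane, and the two boundary conditions say that
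$G$ is real on $\R\setminus\{0\}$. Extend $G$ by
$G(\bar\zeta)=\overline{G(\zeta)}$. The problem becomes
$G_{\bar\zeta}=\tilde f$ in $\C\setminus\{0\}$, where $\tilde f$ has the same
symmetry. The norms become the corresponding norms on full annuli, with the
weight $\tilde\mu(|\zeta|)=|z|^{-\phi/\vartheta}\mu(|z|)$. Its exponents at $0$
and $\infty$ are $(c_0\vartheta-\phi)/\pi$ and $(c_\infty\vartheta-\phi)/\pi$,
and both lie in $(-1,0)$.

If $\tilde f=0$, then $G$ is holomorphic, has a removable singularity at $0$, and
tends to $0$ at infinity. So $G=0$, which proves uniqueness.

For existence, take the Cauchy transform
\[
G(\zeta)=\frac1\pi\int_{\C}\frac{\tilde f(\zeta')}{\zeta-\zeta'}\,dA(\zeta'),
\]
which has the required symmetry. Let $R/2<|\zeta|<4R$. Since
$1/|\zeta|\in L^{4/3}_{\rm loc}$, H\"older's inequality bounds the contribution of
$\{2^jR<|\zeta'|<2^{j+1}R\}$, $j\in\mathbb Z$, by
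$C\min(2^j,1)\,\tilde\mu(2^jR)$. Because the exponents lie in $(-1,0)$, these
bounds decay geometrically as $j\to\pm\infty$, and their sum is at most
$C_\mu\tilde\mu(R)$.

To estimate $\nabla G$ on $\{R<|\zeta|<2R\}$, split $\tilde f$ into its part on
$\{R/2<|\zeta'|<4R\}$ and the rest. The transform of the rest is holomorphic and
bounded by $C_\mu\tilde\mu(R)$ on the larger annulus, so Cauchy's estimate
applies. For the first part, use the Calder\'on--Zygmund inequality
\cite[Chapter 4]{AIM}: the Cauchy transform $G$ of a compactly supported
$\tilde f\in L^4(\C)$ satisfies $G_{\bar\zeta}=\tilde f$ and
$\|\nabla G\|_{L^4}\le C\|\tilde f\|_{L^4}$.
\end{proof}

By uniqueness, $\cR(f,g,h)$ depends on $g$ and $h$ only through their traces, and
it is the same in any two of the nested spaces $E(\mu_i)$ that contain the data.

\subsection{Weighted H\"older norms}

Let $j$ range over $\{0,\alpha,1,1+\alpha,2,2+\alpha\}$. For integer $j$, let
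$[u]_{j;\Sigma}=\sup_\Sigma|D^ju|$. Otherwise, let $[u]_{j;\Sigma}$ be the
$\alpha$--H\"older seminorm of $D^{j-\alpha}u$ on $\Sigma$. For $0<t\le r$, let
$Q_{r,t}=\{(s',t')\in Q:\ s'+t'\ge r,\ t'\ge t\}$. A family of weights
$\varpi=(\varpi_j(r,t))$ defines the norm
\[
\|u\|_\varpi=\max_j\ \sup_{0<t\le r}\frac{[u]_{j;Q_{r,t}}}{\varpi_j(r,t)} .
\]
We write $\varpi'$ for the shifted family $(\varpi_{j+1})_{j\le1+\alpha}$, so that
$\|Du\|_{\varpi'}\le C\|u\|_\varpi$, and $\varpi''$ for
$(\varpi_{j+2})_{j\le\alpha}$. We need three families:
\begin{align*}
\eta_j&=(1+t)^{-\kappa}(1+t)^{-j}\,\hat t^{-(j-a)_+},\\
\bar\eta_j&=(1+r)^{-\kappa}(1+t)^{-j}\,\hat t^{-(j-a)_+},\\
\omega_j&=(1+r)^{-\kappa}(1+t)^{-j}\,\hat r^{-(j-a)_+}
(\hat r/\hat t)^{(j-1-a)_+}.
\end{align*}
Up to constants, these are the reciprocals of the weights $\mathsf w_j$ for
$U_1-U_{10}^+$, $U_1-U_1^\infty$, and $U_2-U_{20}^+$, respectively, with $t$ in
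place of $d$. They are nonincreasing in $r$ and in $t$. Moreover,
$\omega_j\le\bar\eta_j\le\eta_j$, with equality when $r=t$. In these norms, a
function of $t$ is regarded as a function on $Q$ that does not depend on $s$.
Thus
\begin{equation}\label{trace}
\|F_0\|_\eta\le\|F\|_\eta\le\|F\|_{\bar\eta}\le\|F\|_\omega .
\end{equation}

The function $j\mapsto(j-a)_+$ is superadditive on $[0,\infty)$. Hence
$\eta_i\eta_j\le\eta_{i+j}$ and $\eta_i\bar\eta_j\le\bar\eta_{i+j}$. Writing
$\hat t^{-1}=\hat r^{-1}(\hat r/\hat t)$ in $\eta_i$, we also get
$\eta_i\omega_j\le\omega_{i+j}$ for $j\ge1$. The Leibniz rule on $Q_{r,t}$ now
gives
\begin{equation}\label{product}
\|uv\|_\varpi\le C\|u\|_\eta\|v\|_\varpi
\qquad\text{for $\varpi=\eta,\ \bar\eta,\ \omega'$ and their shifts.}
\end{equation}
If $\Psi$ is smooth near the origin and $\|u\|_\eta$ is small, then
\begin{equation}\label{compose}
\|\Psi(u)-\Psi(0)\|_\eta\le C_\Psi\|u\|_\eta .
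\end{equation}
This is clear for the orders $0$ and $\alpha$. The higher orders follow by
induction from $D\Psi(u)=\Psi'(u)Du$ and the Leibniz rule.

\subsection{$C^{2,\alpha}$--estimates}

We use the local Schauder estimate in the following form. Let
$D_\varrho\subset D_{2\varrho}$ be the intersections of $Q$ with concentric discs
centered in $Q$, the larger of which meets at most one side of $Q$. Let
$F\in W^{1,4}(D_{2\varrho})$ solve \eqref{linear} there, and let $g_*$ be the
datum on that side, if any. Then, for $k\in\{1+\alpha,2+\alpha\}$ and $j\le k$,
\begin{equation}\label{schauder}
\varrho^j[F]_{j;D_\varrho}\le C\Big(\sup_{D_{2\varrho}}|F|
+\varrho^k[f]_{k-1;D_{2\varrho}}+\varrho^k[g_*]_{k}\Big).
\end{equation}
Indeed, let $\varrho=1$. Since $\Delta=4\partial_z\partial_{\bar z}$, the
component of $F$ prescribed on the side solves a Poisson equation with Dirichlet
data $g_*$, whose right side is a combination of first derivatives of $f$. The
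interior and boundary estimates of \cite[\S\S4.3--4.4 and Corollary 8.36]{GT}
bound this component in $C^k$. The equation $LF=f$ then bounds the gradient of
the other component. Lower seminorms of the data are not needed on the right. For
$g_*$, they follow by interpolation from $|g_*|\le\sup|F|$. The function $f$
differs from a polynomial of degree at most one by $O([f]_{k-1})$, and this
polynomial is bounded by integrating $LF=f$ against test functions.

\begin{lemma}\label{l:hol}
The solution $F=\cR(f,g,h)\in E(\mu_0)$ with data $g=g(s)$ and $h=h(t)$ satisfies
\[
\|F\|_\omega\le C\big(\|f\|_{Y(\mu_0)}+\|f\|_{\omega'}
+\|g\|^{(-a;0)}_{1+m,\alpha;(\kappa);\R^+}+\|h\|_\eta\big).
\]
\end{lemma}

\begin{proof}
Normalize the sum on the right to be $1$.

\smallskip
\emph{Step 1: The vertex.} Near $0$, the derivatives of order $m+1$ of $g$ and $h$
are $O(r^{\alpha-1})$, so $g,h\in C^a$ up to $0$. If $m=1$, then also
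$f\in C^\alpha(\overline Q)$. We choose a polynomial $\Pi(s,t)$ of degree $m$ that
matches the data at the vertex. Its constant term $\Pi_0$ is determined by
$\Im\Pi_0=g(0)$ and $\Im(e^{-i\phi}\Pi_0)=h(0)$. If $m=1$, its linear part
$\Pi_1s+\Pi_2t$ is determined by
\[
\Pi_2-\lambda\Pi_1=f(0),\qquad \Im\Pi_1=g'(0),\qquad
\Im(e^{-i\phi}\Pi_2)=h'(0).
\]
This system is nonsingular because $0<\phi-\vartheta<\pi$.

Subtract $\chi(r)\Pi$ from $F$, where $\chi$ is a smooth cutoff equal to $1$ near
$0$. This changes every norm in the lemma by at most $C$. The new data satisfy
\[
r|f|+|g|+r|g'|+|h|+r|h'|\le Cr^a\qquad\text{for }r\le1 .
\]
They are therefore bounded in the spaces with weight $\mu_1$, and Lemma
\ref{l:sob} gives $|F|\le C\mu_1(r)$.

\smallskip
\emph{Step 2: Orders $j\le1+a$.} Let $\ell=\hat r(1+t)$, so that $t\le\ell\le r$.
By the definition of $\omega_j$,
\begin{equation}\label{regimes}
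\mu_1\ell^{-j}\le\omega_j\quad(j\le1+a),\qquad
\mu_1\ell^{-1-a}=\omega_{1+a},\qquad
\omega_j=\omega_{1+a}\,t^{1+a-j}\quad(j\ge1+a).
\end{equation}
Around each point of $Q$, take $\varrho=c_1\ell$ with $c_1$ small and fixed. Then
$D_{2\varrho}$ meets at most one side, and $r$ and $1+t$ vary on it by bounded
factors. If it meets the shock, then $t\simeq r$. Thus $[f]_a$ and $[g_*]_{1+a}$
are at most $C\omega_{1+a}$ there. By Step 1 and \eqref{schauder} with $k=1+a$,
\begin{equation}\label{local}
[F]_{j;D_\varrho}\le C\mu_1\ell^{-j}\le C\omega_j\qquad\text{for }j\le1+a .
\end{equation}
If $m=1$, this covers all orders.

\smallskip
\emph{Step 3: Orders $2$ and $2+\alpha$ when $m=0$.} Now take $\varrho=c_1t/2$, so
that $D_{2\varrho}$ stays away from the wedge. Subtract from $F$ its Taylor
polynomial of degree one at the center. By \eqref{local}, the remainder is at most
$C\omega_{1+\alpha}t^{1+\alpha}$ on $D_{2\varrho}$. The subtraction does not
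change $[f]_{1+\alpha}$ or $[h]_{2+\alpha}$, which are at most
$C\omega_{2+\alpha}=C\omega_{1+\alpha}/t$. By \eqref{schauder} with $k=2+\alpha$,
\[
[F]_{j;D_\varrho}\le C\omega_{1+\alpha}t^{1+\alpha-j}=C\omega_j
\qquad\text{for }j=2,\ 2+\alpha .
\]

\smallskip
\emph{Step 4: Distant pairs.} For each $n\in\{0,1,2\}$, we have bounded
$[F]_{n+\alpha;D_\varrho}$ by $C\omega_{n+\alpha}$. With the same $\varrho$, we
have bounded $|D^nF|$ at the center by $C\omega_{n+\alpha}\varrho^\alpha$. The
first bound controls the H\"older quotient of two points when one lies in the disc
of the other. The second bound controls it otherwise. Since the weights are
nonincreasing, $[F]_{j;Q_{r,t}}\le C\omega_j(r,t)$ for all $j$.
\end{proof}

\section{The Iteration Map and the Existence of Solutions}\label{s:iter}

Write $\|F\|=\|F\|_{E(\mu_0)}$ and $\|(F,\xi)\|=\|F\|+\sup|\xi|$. Let $\mathbb B$
be the closed ball of radius $\delta$ about the origin in
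$E(\mu_0)\times C_b(\R^+;\R^2)$, where $\delta$ is small and $\cE\le\delta$. For
$(F,\xi)\in\mathbb B$, define $F_0,X,V$ by \eqref{XV}, and define
$\cQ(F,\xi)=(\tilde F,\tilde\xi)$ by
\begin{equation}\label{Q}
\tilde F=\cR\big(N(F,F_0,V(t))F_s,\ b',\ \cH(F,V(r))\big),\qquad
\tilde\xi=\Xi(\tilde F_0,V).
\end{equation}
Since $r=t$ on the shock, the fixed points of $\cQ$ are exactly the solutions of
\eqref{system} in $\mathbb B$.

\subsection{Contraction}

\begin{lemma}\label{l:con}
There is $\delta>0$ such that, for all small $\cE$, the map $\cQ$ sends $\mathbb B$
into itself with Lipschitz constant $\frac12$, and $\|\cQ(0,0)\|\le C\cE$.
\end{lemma}

\begin{proof}
The curve $X$ stays in the convex cone $\Omega^-$, with $|X(t)|\simeq t$. In this
cone $\dist(\xx,\pw)\simeq|\xx|$, so that
\begin{equation}\label{upstream}
|D^n(U^--U_0^-)(\xx)|\le C\cE(1+|\xx|)^{-\kappa-n},\qquad n=0,1,2 .
\end{equation}
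In this proof, $\Delta$ denotes the difference of the values of a quantity at two
elements of $\mathbb B$. Since $|\Delta X|\le t\sup|\Delta\xi|$ and
$V'=DU^-(X)X'$,
\begin{equation}\label{Vlow}
|V|+t|V'|\le C\cE\mu_0(t),\qquad
|\Delta V|+t|\Delta V'|\le C\cE\mu_0(t)\sup|\Delta\xi| .
\end{equation}

By \eqref{vanish} and \eqref{alg}, $|N|\le C\delta$ and
$|\Delta N|\le C\|\Delta(F,\xi)\|$. Hence
\[
\|\Delta(NF_s)\|_{Y(\mu_0)}\le C\delta\|\Delta F\|+C\delta\sup|\Delta N|
\le C\delta\|\Delta(F,\xi)\| .
\]
Next, $\Delta\cH=\overline{D_F\cH}\,\Delta F+\overline{D_V\cH}\,\Delta V$, where
the bars denote averages over the segment joining the two arguments. Since
$D_F\cH(0)=0$, the two averages have $E(1)$--norms at most $C\delta$ and $C$,
respectively. By \eqref{alg} and \eqref{Vlow},
$\|\Delta\cH\|\le C\delta\|\Delta(F,\xi)\|$. Lemma \ref{l:sob} gives
\[
\|\Delta\tilde F\|\le C\delta\|\Delta(F,\xi)\|,\qquad\text{and}\qquad
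\|\tilde F\|\le C\cE\ \text{ when }(F,\xi)=(0,0).
\]
In particular, $\tilde F$ is small and $\tilde\xi$ is well defined. We have
$|\Delta\tilde\xi|\le C(\|\Delta\tilde F\|+|\Delta V|)$, and $|\tilde\xi|\le C\cE$
when $(F,\xi)=(0,0)$. So $\cQ$ has Lipschitz constant $C\delta$, and
$\|\cQ(0,0)\|\le C\cE$. Fix $\delta$ with $C\delta\le\frac12$, and require
$C\cE\le\frac\delta2$.
\end{proof}

Consequently, $\cQ$ has exactly one fixed point $(F,\xi)$ in $\mathbb B$. The
iterates $(F^n,\xi^n)=\cQ^n(0,0)$ converge to it uniformly, and
$\|(F^n,\xi^n)\|\le C\cE$.

\subsection{H\"older bounds for the fixed point}

\begin{lemma}\label{l:high}
If $\cE$ is small, then $\|F\|_\omega+\|\xi\|_\eta+\|V\|_\eta\le C\cE$.
\end{lemma}

\begin{proof}
First, $\|\xi\|_\eta\le\delta$ implies $\|V\|_\eta\le C\cE$. Indeed, for $n\le2$
and $j\in\{0,\alpha\}$,
\[
\big[(D^n(U^--U_0^-))\circ X\big]_{j;[t,\infty)}
\le C\cE(1+t)^{-\kappa-n-j}\le C\cE\,\eta_{n+j}.
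\]
This follows from \eqref{upstream} by interpolation, except when $n+j=2+\alpha$,
where it follows from the definition of $\cE$. Now apply the Leibniz rule and
$\eta_i\eta_j\le\eta_{i+j}$ to
\[
V'=DU^-(X)X',\qquad V''=D^2U^-(X)(X',X')+DU^-(X)\xi'.
\]

Let $K_n=\|F^n\|_\omega+\|\xi^n\|_\eta$, and suppose that $K_n$ is small. By
\eqref{vanish} and \eqref{trace}--\eqref{compose}, the data in \eqref{Q} at the
$n$-th step satisfy
\[
\|NF^n_s\|_{\omega'}\le C(K_n+\cE)K_n,\qquad
\|\cH(F^n_0,V)\|_\eta\le C(K_n+\cE)K_n+C\cE .
\]
Also $\|NF^n_s\|_{Y(\mu_0)}\le C\|F^n\|\le C\cE$. Lemma \ref{l:hol} bounds
$\|F^{n+1}\|_\omega$ by $C(\cE+K_n^2)$, and \eqref{compose} then bounds
$\|\xi^{n+1}\|_\eta$ in the same way. Thus
\[
K_0=0,\qquad K_{n+1}\le C_1(\cE+K_n^2).
\]
For small $\cE$, induction gives $K_n\le2C_1\cE$ for all $n$. The bound passes to
the limit by the Arzel\`a--Ascoli theorem.
\end{proof}

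\subsection{Return to the Eulerian coordinates}\label{s:return}

By Lemma \ref{l:red}(ii), the fixed point gives a solution $(U,\sigma)$ of the
Problem. By \eqref{compose} and Lemma \ref{l:high},
\[
\|U_1-U_{10}^+\|_\eta+\|U_2-U_{20}^+\|_\omega\le C\cE
\]
in the variables $(s,t)$. Let $J$ be the inverse transpose of the matrix
\eqref{jac}. It is a smooth function of $(U,\xi)$, so it differs from a constant
matrix by $O(\cE)$ in the $\eta$--norm. Since $D_\xx u=JDu$ and
$D_\xx^2u=JD(JDu)$, estimate \eqref{product} gives
\begin{equation}\label{transfer}
\|D_\xx u\|_{\varpi'}+\|D_\xx^2u\|_{\varpi''}\le C\|u\|_\varpi
\qquad\text{for }\varpi=\eta,\ \bar\eta,\ \omega .
\end{equation}
The map \eqref{map} is bi-Lipschitz. Hence $|\xx|\simeq r$,
$\dist(\xx,\pw)\simeq t$, and H\"older quotients in the two sets of variables are
comparable. Any two points lie in $Q_{r,t}$, where $r$ and $t$ are the smaller of
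their respective values. So \eqref{transfer} bounds the first two terms of
\eqref{main} by $C\cE$.

For the third term, $\sigma'(X_2(t))=X_1'/X_2'$ is a smooth function of $\xi$, and
$\frac{d}{dx_2}=\frac1{X_2'}\frac d{dt}$. The same argument applies in one
variable. This proves \eqref{main}, with a constant $C_0\ge1$ that does not depend
on $\ve$.

\section{Uniqueness of the Transonic Solutions}\label{s:uniq}

Let $(U,\sigma)$ be any solution for which the left side of \eqref{main} is at most
$\delta_1:=C_0\ve$. These bounds make $U$ and $\sigma'$ continuous up to the
boundary. For small $\ve$, Lemma \ref{l:red}(i) gives a solution $(F,\xi)$ of
\eqref{system}, from which $(U,\sigma)$ can be recovered. By Lemma \ref{l:con}, it
suffices to show that $(F,\xi)\in\mathbb B$.

Since \eqref{map} is bi-Lipschitz,
\[
|\xi|\le C\delta_1,\qquad |F|\le C\delta_1\omega_0,\qquad
|DF|\le C\delta_1\omega_1 .
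\]
As $r\omega_1\le\mu_2(r)$, we have $F\in E(\mu_2)$. On the shock, where $r=t$, the
same bounds give $|F_0|+t|F_0'|\le C\delta_1\mu_0(t)$. Freeze $N=N(F,F_0,V)$ and
$h(t)=\cH(F_0(t),V(t))$ at the given solution. With \eqref{Vlow}, we obtain
\[
\sup|N|\le C\delta_1,\qquad \|b'\|_{E(\mu_0)}+\|h\|_{E(\mu_0)}\le C\delta_1 .
\]
By Lemma \ref{l:sob}, for small $\ve$, the affine map $G\mapsto\cR(NG_s,b',h)$ has
Lipschitz constant at most $\frac12$ on both $E(\mu_0)$ and $E(\mu_2)$. Its fixed
point in $E(\mu_0)$ has norm at most $C\delta_1$. Its only fixed point in the larger
space $E(\mu_2)$ is $F$, so the two coincide. Therefore
$\|(F,\xi)\|\le CC_0\ve\le\delta$ for small $\ve$. This completes the proof of
Theorem \ref{t:main}.\qed

\section{Asymptotic Behavior of the Subsonic Solution}\label{s:asym}

We now prove Theorem \ref{t:lag}. Let $U^\infty(t)=\cU(0,F_0(t),V(t))$. This is the
state with $w=0$ and $p=p_0^+$ that has the entropy and the Bernoulli constant of
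the streamline $t$. By \eqref{compose}, $\|U^\infty-U_0^+\|_\eta\le C\cE$. Moreover,
\[
U-U^\infty=\Big(\int_0^1D_F\cU(\theta F,F_0,V)\,d\theta\Big)F ,
\]
and the matrix in parentheses differs from a constant by $O(\cE)$ in the
$\eta$--norm. By \eqref{trace} and \eqref{product},
$\|U-U^\infty\|_{\bar\eta}\le C\|F\|_\omega\le C\cE$. Also, $\hs'-k_1$ is the first
component of $\xi$. The argument of \S\ref{s:return}, applied to the map
$(s,t)\mapsto\yy=(s+X_1(t),t)$, turns these bounds into those of Theorem
\ref{t:lag}, after $C_0$ is enlarged once.\qed

\begin{remark}
In \cite[Theorem 3.1]{CCF17}, the upstream flow is prescribed as a function of
$\yy$ on $\{0<y_1<\frac43k_1y_2\}$, and its size is measured there. For that
version, take $V(t)=U^-(X_1(t),t)-U_0^-$ in \eqref{XV}. The estimates for $V$ are
unchanged, and \S\S\ref{s:iter}--\ref{s:asym} give existence, uniqueness, and the
bound of Theorem \ref{t:lag}, in terms of the norms of the data that are assumed
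to be small.
\end{remark}

\end{document}
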